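\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bba}{\boldsymbol{\alpha}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{A short proof of the effective Brascamp-Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

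\begin{document}

\begin{abstract}
We give a short self-contained proof of the B\'enard-He upper bound for Brascamp-Lieb constants, and remove the dimensional factor from that bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a Euclidean space $H$, a finite family of Euclidean spaces $(H_j)_{j\in J}$, linear maps $\ell_j\colon H\to H_j$ and weights $q_j>0$. Together they form a \emph{Brascamp-Lieb datum}
\[
\sD=\bigl((\ell_j)_{j\in J},(q_j)_{j\in J}\bigr).
\]
Throughout, $d=\dim H\geq 1$ and $d_j=\dim H_j$. We denote by $\BL(\sD)\in[0,+\infty]$ the best constant in the inequality
\[
\int_H\prod_{j\in J}(f_j\circ\ell_j)^{q_j}\leq \BL(\sD)\prod_{j\in J}\Bigl(\int_{H_j}f_j\Bigr)^{q_j},
\]
where the $f_j\colon H_j\to\R_{\geq0}$ are arbitrary measurable functions.

These inequalities go back to Brascamp-Lieb \cite{BL76}. Lieb \cite{Lieb} showed that Gaussian inputs suffice to compute $\BL(\sD)$. Extending a rank one result of Barthe \cite{Barthe}, Bennett-Carbery-Christ-Tao \cite{BCCT08,BCCT10} proved that $\BL(\sD)<+\infty$ exactly when $\sum_j q_jd_j=d$ and $\sum_j q_j\dim\ell_j(W)\geq\dim W$ for all subspaces $W\subseteq H$.

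Quantitative results came later. Garg-Gurvits-Oliveira-Wigderson \cite{GGOW} bounded $\BL(\sD)$ for rational data, and Maldague \cite{Maldague} found the growth rate of a truncated version of the constant. B\'enard-He \cite{BH} then obtained an explicit upper bound for real data, in terms of a metric form of the dimension condition.

The purpose of this paper is to give a simpler proof of their theorem, with the same hypotheses and a smaller constant. The proof relies on no earlier result about Brascamp-Lieb inequalities. In particular, it does not assume Lieb's theorem.

\subsection{The bound for Brascamp-Lieb constants}

The following two notions are taken from \cite{BH}.

\begin{definition}[Essential rank]
For a linear map $\ell\colon H\to H'$ between Euclidean spaces, a subspace $W\subseteq H$ and $\alpha>0$, we let $\rk_\alpha(\ell\mid W)$ count, with multiplicity, the singular values of $\ell_{|W}$ lying in $(\alpha,+\infty)$. We abbreviate $\rk_\alpha(\ell)=\rk_\alpha(\ell\mid H)$.
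\end{definition}

\begin{definition}[Perceptivity]
Let $\bba=(\alpha_j)_j\in\R_{>0}^J$ and $\beta\geq0$. The datum $\sD$ is called \emph{$(\bba,\beta)$-perceptive} when
\[
\dim W\leq\beta+\sum_{j\in J}q_j\rk_{\alpha_j}(\ell_j\mid W)\qquad\text{for all subspaces } W\subseteq H.
\]
\end{definition}

We also keep the notation
\[
\sA(\sD)=\sum_{j\in J}q_jd_j,\qquad \sE(\sD)=\prod_{j\in J}q_j^{-q_jd_j/2}.
\]

\begin{thm}[Upper bound]\label{thm:global}
If $\sA(\sD)=d$ and $\sD$ is $(\bba,0)$-perceptive for some $\bba\in\R_{>0}^J$, then
\[
\BL(\sD)\leq\sE(\sD)\prod_{j\in J}\alpha_j^{-q_jd_j}.
\]
\end{thm}

This implies \cite[Theorem 1.1]{BH}, where the right-hand side carries an additional factor $d^{d/2}$.

\subsection{The bound for localised regularised constants}

For symmetric endomorphisms $P,Q$ of a Euclidean space, we write $Q>0$ if $Q$ is positive definite, and $P\leq Q$ if $Q-P$ is positive semi-definite. Put $\chi_Q(x)=e^{-\pi\langle x,Qx\rangle}$. When $Q>0$, the function $\sN_Q=(\det Q)^{1/2}\chi_Q$ has integral $1$, and its convolutions $\sN_Q*\mu$ with finite positive Borel measures $\mu$ are called functions of \emph{type $Q$}.

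Fix $T>0$ on $H$, and $\bR=(R_j)_{j\in J}$ with $R_j>0$ on $H_j$. The \emph{localised regularised} constant $\BL(\sD,\bR,T)$ is the best constant in
\begin{equation}\label{eq:BLRT}
\int_H\chi_T\prod_{j\in J}(f_j\circ\ell_j)^{q_j}\leq\BL(\sD,\bR,T)\prod_{j\in J}\Bigl(\int_{H_j}f_j\Bigr)^{q_j},
\end{equation}
where each $f_j$ is now required to be of type $R_j$. Finally, set
\[
N(\sD,\bR,T)=\Bigl\lVert T+\sum_{j\in J}q_j\,\ell_j^*R_j\ell_j\Bigr\rVert .
\]

\begin{thm}[Localised regularised upper bound]\label{thm:main}
Let $\bba\in\R_{>0}^J$ and $\beta\geq0$. If $\sD$ is $(\bba,\beta)$-perceptive and $\rk_{\alpha_j}(\ell_j)=d_j$ for all $j\in J$, then for all $\bR$ and $T$ as above,
\[
\BL(\sD,\bR,T)\leq\sE(\sD)\Bigl(\prod_{j\in J}\alpha_j^{-q_jd_j}\Bigr)N(\sD,\bR,T)^{\frac{\sA(\sD)-d+\beta}{2}}\,\norm{T^{-1}}^{\frac{\beta}{2}}.
\]
\end{thm}

The main result of B\'enard-He \cite[Theorem 1.4]{BH} is the same inequality with an additional factor $d^{\sA(\sD)/2}\geq1$ on the right. In Appendix~\ref{app}, we observe that $\sE(\sD)$ can be dropped too.

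\subsection{Method and relation to earlier work}

As in \cite{BH}, we reduce to Gaussian inputs $f_j=\sN_{A_j}$, and compare the determinants of the $A_j$ with that of $M=T+\sum_jq_j\ell_j^*A_j\ell_j$. Both steps are simplified.

\medskip
\noindent{\bf Comparing determinants.}
The idea of testing the dimension condition on the spectral subspaces of $M$, using only $q_j\ell_j^*A_j\ell_j\leq M$, comes from \cite[Proposition 5.2]{BCCT08}. There, a basis of each $H_j$ is selected greedily among the images of the eigenvectors of $M$. Versions of this selection reappear in \cite{BBFL,CL,Ammari}. B\'enard-He make it effective by means of a threshold $d^{-1/2}$, a covering characterisation of the essential rank, a lower bound on wedge products and Hadamard's inequality. The threshold is responsible for their dimensional factor.

We select no basis, and need none of these ingredients. By the dimension count behind the Courant-Fischer principle, the essential rank directly bounds from below the number of small eigenvalues of $A_j$. Perceptivity thus becomes an inequality between eigenvalue counting functions. One integration, the continuous counterpart of the telescoping in \cite{BCCT08,BH}, turns it into the required bound. This is the content of Section~\ref{sec:count}.

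\medskip
\noindent{\bf Reducing to Gaussians.}
For this step, \cite{BH} quotes the generalised Lieb theorem \cite[Corollary 8.15]{BCCT08}, which has been proved by heat flow \cite{BCCT08,BN} and by optimal transport \cite{Vald,Ammari}. We include an elementary proof in \S\ref{sec:lieb}. It uses the rotation in two copies of $H$ from \cite{Lieb}, in the form of Ball's inequality, which shows that extremisers are stable under convolutions and products (see \cite[Section 6]{BCCT08}). Running such an argument in a compact class of regularised inputs is also the approach of Nakamura-Tsuji \cite{NT} to inverse inequalities, see also \cite{Milman}. The customary conclusion is to iterate the convolution and apply the central limit theorem. We iterate the product instead. The Gaussian then comes from Taylor's formula at the origin, and no moment bound or centring is needed.

\section{Essential rank and eigenvalues}\label{sec:count}

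This section converts perceptivity into an inequality between determinants. Given $Q>0$ and $t>0$, let $W_Q(t)$ be the sum of the eigenspaces of $Q$ with eigenvalue at most $t$, and let $n_Q(t)=\dim W_Q(t)$.

\begin{lemma}\label{lm:count}
Let $\ell\colon H\to H'$ be linear and $\alpha>0$. Let $M>0$ on $H$ and $B>0$ on $H'$ satisfy $\ell^*B\ell\leq\alpha^2M$. Then for all $t>0$,
\[
\rk_\alpha\bigl(\ell\mid W_M(t)\bigr)\leq n_B(t).
\]
\end{lemma}

\begin{proof}
Call $r$ the left-hand side. The singular value decomposition provides an $r$-dimensional subspace $V\subseteq W_M(t)$ on which $\norm{\ell v}\geq\alpha\norm{v}$. Thus $\dim\ell(V)=r$, and every $y=\ell v$ with $v\in V$ satisfies
\[
\langle y,By\rangle\leq\alpha^2\langle v,Mv\rangle\leq\alpha^2t\norm{v}^2\leq t\norm{y}^2 .
\]
As $\langle y,By\rangle>t\norm{y}^2$ for all nonzero $y\in W_B(t)^\perp$, we get $\ell(V)\cap W_B(t)^\perp=\{0\}$. Hence $r\leq n_B(t)$.
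\end{proof}

\begin{lemma}\label{lm:det}
Let $\sD,\bba,\beta$ satisfy the hypotheses of Theorem~\ref{thm:main}. Let $M>0$ on $H$ have its spectrum in $[a,b]$, where $a>0$. For each $j$, let $B_j>0$ on $H_j$ satisfy $\ell_j^*B_j\ell_j\leq\alpha_j^2M$. Then
\[
\frac{\prod_{j\in J}(\det B_j)^{q_j}}{\det M}\leq b^{\sA(\sD)-d+\beta}\,a^{-\beta}.
\]
\end{lemma}

\begin{proof}
Perceptivity applied to $W_M(t)$, followed by Lemma~\ref{lm:count}, gives
\begin{equation}\label{eq:count}
n_M(t)\leq\beta\,\mathbf{1}_{t\geq a}+\sum_{j\in J}q_j\,n_{B_j}(t)\qquad(t>0),
\end{equation}
the indicator being allowed because $n_M(t)=0$ for $t<a$. Next, if the eigenvalues $\lambda_1,\dots,\lambda_m$ of some $Q>0$ are all at most $b$, then
\[
\int_0^b n_Q(t)\,\frac{dt}{t}=\sum_{i=1}^m\log\frac{b}{\lambda_i}=m\log b-\log\det Q .
\]
This applies to $M$. It also applies to $B_j$, because $W_M(b)=H$ and Lemma~\ref{lm:count} yields $n_{B_j}(b)\geq\rk_{\alpha_j}(\ell_j)=d_j$. Integrating \eqref{eq:count} against $dt/t$ on $(0,b]$, we therefore obtain
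\[
d\log b-\log\det M\leq\beta\log\frac{b}{a}+\sA(\sD)\log b-\sum_{j\in J}q_j\log\det B_j,
\]
which is the claim.
\end{proof}

\section{The upper bound for localised regularised data}

We now establish Theorem~\ref{thm:main}. A reader willing to quote \cite[Corollary 8.15]{BCCT08}, as is done in \cite{BH}, may go straight to \S\ref{sec:proof}.

\subsection{Gaussian extremisers}\label{sec:lieb}

The next statement is the generalised Lieb theorem of \cite{BCCT08}, with the supremum attained. Perceptivity plays no part in it.

\begin{proposition}\label{pr:gauss}
For every triple $(\sD,\bR,T)$, there exist $0<A_j\leq R_j$ such that
\begin{equation}\label{eq:gauss}
\BL(\sD,\bR,T)^2=\frac{\prod_{j\in J}(\det A_j)^{q_j}}{\det\bigl(T+\sum_{j\in J}q_j\ell_j^*A_j\ell_j\bigr)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $K=\BL(\sD,\bR,T)$, and let $\Lambda(f)$ be the left-hand side of \eqref{eq:BLRT} for a tuple $f=(f_j)_j$. Let $\sF$ be the set of tuples with $f_j=\sN_{R_j}*\mu_j$, where each $\mu_j$ is a positive measure of mass at most $1$. By homogeneity, $K=\sup_{\sF}\Lambda$. On $\sF$ we have $f_j\leq(\det R_j)^{1/2}$, and $\chi_T$ is integrable, so $0<K<+\infty$.

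Call $f\in\sF$ an \emph{extremiser} if $\Lambda(f)=K$. In that case \eqref{eq:BLRT} forces $\int f_j=1$, so each $f_j$ is smooth and strictly positive. The right-hand side of \eqref{eq:gauss} equals $\Lambda\bigl((\sN_{A_j})_j\bigr)^2$, so we are looking for an extremiser $(\sN_{A_j})_j$ with $0<A_j\leq R_j$.

\medskip
\noindent\emph{Step 1: compactness.}
Any sequence in $\sF$ has a subsequence along which, for each $j$, the measures $\mu_j$ converge weak-$*$ in $C_0(H_j)^*$ to a positive measure of mass at most $1$. Since $\sN_{R_j}\in C_0(H_j)$, this subsequence converges pointwise to an element of $\sF$, and $\Lambda$ passes to the limit by dominated convergence. Consequently extremisers exist, and every sequence of extremisers has a subsequence converging pointwise to an extremiser.

\medskip
\noindent\emph{Step 2: doubling.}
We claim that if $f$ is an extremiser, then so is the tuple $Sf$ given by
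\[
(Sf)_j(y)=c_j\,f_j\bigl(y/\sqrt2\bigr)\,f_j\bigl(-y/\sqrt2\bigr),
\]
where $c_j>0$ normalises the integral to $1$.

For a function $\varphi$ on a Euclidean space, set
\[
\widetilde\varphi(y,z)=\varphi\Bigl(\frac{z+y}{\sqrt2}\Bigr)\,\varphi\Bigl(\frac{z-y}{\sqrt2}\Bigr).
\]
The change of variables is orthogonal, so $\iint\widetilde\varphi=(\int\varphi)^2$. By the parallelogram law, $\widetilde{\chi}_Q(y,z)=\chi_Q(y)\chi_Q(z)$. It follows that
\[
\widetilde f_j(y,z)=\iint\sN_{R_j}\Bigl(y-\frac{u-v}{\sqrt2}\Bigr)\,\sN_{R_j}\Bigl(z-\frac{u+v}{\sqrt2}\Bigr)\,d\mu_j(u)\,d\mu_j(v).
\]
This formula shows that every slice $\widetilde f_j(\cdot,z)$ is of type $R_j$, and that the marginals $g_j(z)=\int\widetilde f_j(y,z)\,dy$ form a tuple $g\in\sF$. For $x\in H$, we may thus apply \eqref{eq:BLRT} to $f^x=\bigl(\widetilde f_j(\cdot,\ell_jx)\bigr)_j$, which gives
\begin{equation}\label{eq:slice}
\Lambda(f^x)\leq K\prod_{j\in J}g_j(\ell_jx)^{q_j}.
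\end{equation}
On the other hand, the function $F=\chi_T\prod_j(f_j\circ\ell_j)^{q_j}$ has integral $K$ and satisfies $\widetilde F(w,x)=\chi_T(x)\chi_T(w)\prod_j\widetilde f_j(\ell_jw,\ell_jx)^{q_j}$. Hence
\[
K^2=\iint\widetilde F=\int_H\chi_T(x)\,\Lambda(f^x)\,dx\leq K\,\Lambda(g)\leq K^2 .
\]
So \eqref{eq:slice} is an equality for almost every $x$. Both of its sides are continuous in $x$, the left one by dominated convergence. Equality therefore holds at $x=0$, and this is the claim, with $c_j=1/g_j(0)$.

\medskip
\noindent\emph{Step 3: Taylor's formula.}
Take an extremiser $f$, and let $\psi_j=\log f_j$ and $A_j=-\frac{1}{2\pi}\nabla^2\psi_j(0)$. By induction on $n\geq1$,
\[
\log\frac{(S^nf)_j(y)}{(S^nf)_j(0)}=2^{n-1}\Bigl(\psi_j(2^{-n/2}y)+\psi_j(-2^{-n/2}y)-2\psi_j(0)\Bigr),
\]
and this tends to $-\pi\langle y,A_jy\rangle$ as $n\to+\infty$. By Steps 1 and 2, a subsequence of $(S^nf)_n$ converges pointwise to an extremiser $h$, which must then satisfy $h_j=h_j(0)\chi_{A_j}$. As $\int h_j=1$, we deduce $A_j>0$ and $h_j=\sN_{A_j}$.

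Finally, write $h_j=\sN_{R_j}*\nu_j$. The function
\[
h_j(0)\,\chi_{A_j-R_j}(y)=\frac{h_j(y)}{\chi_{R_j}(y)}=\int e^{2\pi\langle y,R_ju\rangle}\sN_{R_j}(u)\,d\nu_j(u)
\]
is even and convex, hence minimal at $y=0$. This means $A_j\leq R_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{pr:gauss}, it is enough to bound the right-hand side of \eqref{eq:gauss} for arbitrary $0<A_j\leq R_j$. Put
\[
M=T+\sum_{j\in J}q_j\ell_j^*A_j\ell_j,\qquad B_j=q_j\alpha_j^2A_j .
\]
Then $\ell_j^*B_j\ell_j\leq\alpha_j^2M$. Moreover $T\leq M\leq T+\sum_jq_j\ell_j^*R_j\ell_j$, so the spectrum of $M$ lies between $a=\norm{T^{-1}}^{-1}$ and $b=N(\sD,\bR,T)$. Since $\det B_j=(q_j\alpha_j^2)^{d_j}\det A_j$, Lemma~\ref{lm:det} reads
\[
\frac{\prod_{j\in J}(\det A_j)^{q_j}}{\det M}\leq\Bigl(\prod_{j\in J}(q_j\alpha_j^2)^{-q_jd_j}\Bigr)N(\sD,\bR,T)^{\sA(\sD)-d+\beta}\,\norm{T^{-1}}^{\beta}.
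\]
The theorem follows by taking square roots. \qed

\section{The upper bound for Brascamp-Lieb constants}\label{sec:global}

It remains to remove the localisation and the regularisation, by the usual limiting argument.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Perceptivity for $W=H$ gives $\sum_jq_j\rk_{\alpha_j}(\ell_j)\geq d=\sum_jq_jd_j$. Therefore $\rk_{\alpha_j}(\ell_j)=d_j$ for all $j$, and in particular each $\ell_j$ is surjective. Theorem~\ref{thm:main} applies with both exponents equal to zero, so that
\[
\BL(\sD,\bR,T)\leq C:=\sE(\sD)\prod_{j\in J}\alpha_j^{-q_jd_j}\qquad\text{for all }\bR,T.
\]

Let $f_j\geq0$ be measurable. By monotone convergence, we may assume that $f_j$ is integrable. The function $f_{j,n}=\sN_{n\id}*f_j$ is of type $n\id$ and has the same integral as $f_j$, whence
\[
\int_H\chi_{\id/n}\prod_{j\in J}(f_{j,n}\circ\ell_j)^{q_j}\leq C\prod_{j\in J}\Bigl(\int_{H_j}f_j\Bigr)^{q_j}.
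\]
We have $f_{j,n}\to f_j$ in $L^1$, hence almost everywhere along a subsequence common to all $j$. Being surjective, $\ell_j$ pulls null sets back to null sets. So along this subsequence, the integrand on the left converges almost everywhere to $\prod_j(f_j\circ\ell_j)^{q_j}$. Fatou's lemma gives $\BL(\sD)\leq C$.
\end{proof}

\appendix
\section{On removing the entropy factor}\label{app}

The proof in \S\ref{sec:proof} did not use that the $A_j$ are extremal. The first order condition at an extremiser, familiar from \cite[Section 8]{BCCT08}, gives a further gain.

\begin{proposition}\label{pr:sharp}
Theorems~\ref{thm:global} and~\ref{thm:main} remain true with $\sE(\sD)$ replaced by
\[
\prod_{j\in J}\max(1,q_j)^{-q_jd_j/2}\leq\min\bigl(1,\sE(\sD)\bigr).
\]
In particular, under the hypotheses of Theorem~\ref{thm:global},
\begin{equation}\label{eq:sharp}
\BL(\sD)\leq\prod_{j\in J}\alpha_j^{-q_jd_j}.
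\end{equation}
\end{proposition}

\begin{proof}
Let $(A_j)_j$ be given by Proposition~\ref{pr:gauss}, and let $M$ be as in \S\ref{sec:proof}. Fix $j\in J$ and $u\in H_j$. For small $s\geq0$, the endomorphism $A=A_j-s\langle u,\cdot\rangle u$ satisfies $0<A\leq R_j$. So $\sN_A$ is of type $R_j$, being the convolution of $\sN_{R_j}$ with the centred, possibly degenerate, Gaussian measure of covariance $(A^{-1}-R_j^{-1})/2\pi$. Replacing $A_j$ by $A$ thus cannot increase the right-hand side of \eqref{eq:gauss}. Taking the logarithmic derivative at $s=0$, we find
\[
-q_j\langle u,A_j^{-1}u\rangle+q_j\langle\ell_j^*u,M^{-1}\ell_j^*u\rangle\leq0 .
\]
As $u$ is arbitrary, $M^{-1/2}\ell_j^*A_j^{1/2}$ has norm at most $1$. So does its adjoint, which means $\ell_j^*A_j\ell_j\leq M$. We may therefore take $B_j=\max(1,q_j)\alpha_j^2A_j$ in \S\ref{sec:proof}. The argument of Section~\ref{sec:global} is unchanged.
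\end{proof}

\begin{example}[H\"older's inequality]
Take $\ell_j=\id_H$ and $\sum_jq_j=1$, so that $\BL(\sD)=1$. This datum is $(\bba,0)$-perceptive whenever all $\alpha_j<1$. Letting $\alpha_j\to1$ in \eqref{eq:sharp} recovers the exact constant. Hence in no dimension can the right-hand side of \eqref{eq:sharp} be multiplied by a uniform factor smaller than $1$.
\end{example}

\end{document}
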